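\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, parskip}
\usepackage[letterpaper, margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Inoue surfaces without minimal hypersurfaces]{The Yamabe invariants of blownup Inoue surfaces, without minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albanese proved that Inoue surfaces and their blowups have Yamabe invariant zero, and that this value is not realised. We give a short proof which uses neither minimal hypersurfaces nor $\mathcal{T}$-structures. Although the blowups are not spin, they have $b^+ = 0$, so the extra term in the spin$^c$ Weitzenb\"ock formula can be made to vanish on positive spinors. The rest of the argument comes from one explicit family of dilations of the universal cover.
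\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemann surface, the Kodaira dimension determines the sign of the total scalar curvature. LeBrun \cite{LeBrun99} proved a counterpart for K\"ahler surfaces in terms of the Yamabe invariant $Y$, whose definition is recalled in section 3. In particular, a K\"ahler surface has $Y > 0$ exactly when its Kodaira dimension is $-\infty$. Inoue surfaces are non-K\"ahler surfaces of Kodaira dimension $-\infty$, and the following result of \cite{Albanese} shows that they break this pattern.

\begin{theorem*}
{\bf (Albanese)} If $M$ is obtained from an Inoue surface by $k \geq 0$ blowups, then $Y(M) = 0$, and no conformal class realises this value.
\end{theorem*}

The purpose of this note is to give a simpler proof. The main task is to rule out positive scalar curvature. For $k = 0$, one can use the twisted Dirac operators of Gromov and Lawson \cite{GL}. For $k > 0$, no cover of $M$ is spin, and the existing proofs turn to geometric measure theory.

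We show that this is unnecessary. In dimension four, the Weitzenb\"ock formula for positive spin$^c$ spinors involves only the self-dual part of the curvature of the determinant line bundle. As $b^+(M) = 0$, Hodge theory removes this term for every metric. We get no control over negative spinors, but none is needed if the index is positive. The untwisted index is zero, and a twist of arbitrarily small curvature on a finite cover raises it to one.

{\bf Earlier work.} In \cite{Albanese}, the inequality $Y(M) \geq 0$ comes from the theory of $\mathcal{T}$-structures of Paternain and Petean \cite{PP1}, \cite{PP2}. For the reverse inequality, $M$ is described as a blownup mapping torus. A stable minimal hypersurface is then lifted to the infinite cyclic cover and shown to be enlargeable, and the methods of Schoen--Yau \cite{SY} and Gromov--Lawson give a contradiction. The simplest proof we know of in the literature is that of Albanese and LeBrun \cite{AL}. It shortens the topological step and finishes with a second area minimisation inside the hypersurface. The obstruction also follows from much more general theorems, such as that of Cecchini and Schick \cite{CS}, which again rests on minimal hypersurfaces, or the one announced in \cite{OpenAI}. We use none of these results, and we do not need the mapping torus description. Our obstruction comes from one application of the index theorem on a closed four-manifold.

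The individual ingredients are not new. Pulling back a bundle by contracting maps to a sphere, and the existence of such maps for solvmanifolds, are ideas of Gromov and Lawson \cite{GL}. Gursky and LeBrun \cite{GuL} applied spin$^c$ Dirac operators with harmonic curvature to definite four-manifolds, including blownup Hopf surfaces. They use the opposite orientation, for which the curvature term survives and bounds $Y$ above by a positive number. The gluing in Lemma \ref{blowup} is LeBrun's \cite{LeBrun99}. Our contribution is the observation that, with the complex orientation, the first two ideas combine to prove the theorem directly.

\section{Compact Complex Surfaces}

\subsection{Inoue Surfaces}

An \textit{Inoue surface} \cite{Inoue} is a compact quotient $X = (\mathbb{H}\times\mathbb{C})/\Gamma$, where $\Gamma$ acts freely and properly discontinuously and has generators $\gamma_0, \dots, \gamma_3$ of one of two kinds. In both, $\alpha > 1$, the numbers $a_1, a_2, a_3$ are real and not all zero, and $j = 1, 2, 3$.
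\begin{enumerate}
\item[(I)] For the surfaces $S^{\pm}_M$, there are $\beta, p_j \in \mathbb{C}$ with $\alpha|\beta|^2 = 1$ such that
$$\gamma_0(w, z) = (\alpha w, \beta z), \qquad \gamma_j(w, z) = (w + a_j, z + p_j).$$
\item[(II)] For the surfaces $S^+_{N,p,q,r,t}$ and $S^-_{N,p,q,r}$, there are $p_j, q_j \in \mathbb{R}$ and $t \in \mathbb{C}$ such that
$$\gamma_0(w, z) = (\alpha w, \pm z + t), \qquad \gamma_j(w, z) = (w + a_j, z + p_jw + q_j),$$
with $t = 0$ when the sign is negative.
\end{enumerate}
The constants satisfy further arithmetic conditions, which play no role here. The only other fact we take from \cite{Inoue} is that $b_1(X) = 1$ and $b_2(X) = 0$.

\subsection{Dilations}

The metrics below are versions of the familiar locally homogeneous metrics on $X$, see \cite{Wall}.

\begin{lemma}
\label{dilations}
There are coordinates $(x_0, \dots, x_3)$ identifying the universal cover of $X$ with $\mathbb{R}^4$, a coframe $\theta^0, \dots, \theta^3$, and positive integers $n_1, n_2, n_3$ such that the maps
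$$\delta_{\varepsilon}(x) = (x_0, \varepsilon^{n_1}x_1, \varepsilon^{n_2}x_2, \varepsilon^{n_3}x_3), \qquad \varepsilon > 0,$$
have the following properties.
\begin{enumerate}
\item[(a)] $\theta^0 = dx_0$, while for $j = 1, 2, 3$ we have $\theta^j(\partial/\partial x_0) = 0$ and $\delta_{\varepsilon}^*\theta^j = \varepsilon^{n_j}\theta^j$.
\item[(b)] If $h = \sum_{j=0}^3(\theta^j)^2$, then every metric $h_{\varepsilon} = \delta_{\varepsilon}^*h$ is $\Gamma$-invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $w = x_1 + ie^{x_0}$. The forms $\theta^0 = dx_0$ and $\theta^1 = e^{-x_0}dx_1$ are $\Gamma$-invariant.

In case (I), set
$$z = x_2 + ix_3, \qquad \theta^2 + i\theta^3 = e^{x_0/2}dz, \qquad (n_1, n_2, n_3) = (1, 1, 1).$$
Each generator multiplies $\theta^2 + i\theta^3$ by $1$ or by $\sqrt{\alpha}\beta$, which has modulus one.

In case (II), let $m = \operatorname{Im}(t)/\log\alpha$ and set
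$$z = x_3 + i(e^{x_0}x_2 + mx_0), \qquad \theta^2 = e^{x_0}dx_2, \qquad \theta^3 = dx_3 - x_2dx_1, \qquad (n_1, n_2, n_3) = (1, 1, 2).$$
In these coordinates,
\begin{align*}
\gamma_0(x) &= (x_0 + \log\alpha,\ \alpha x_1,\ \pm x_2/\alpha,\ \pm x_3 + \operatorname{Re}(t)),\\
\gamma_j(x) &= (x_0,\ x_1 + a_j,\ x_2 + p_j,\ x_3 + p_jx_1 + q_j),
\end{align*}
so each generator preserves $\theta^2$ and $\theta^3$ up to sign.

In both cases (a) can be read off from the formulae. It gives $h_{\varepsilon} = (\theta^0)^2 + \sum_{j=1}^3\varepsilon^{2n_j}(\theta^j)^2$, and (b) follows.
\end{proof}

We also write $h_{\varepsilon}$ and $h = h_1$ for the induced metrics on $X$. Covering spaces always carry the pulled-back metric and orientation, and $S^4 \subset \mathbb{R}^5$ is the unit sphere.

The group $\Gamma$ consists of affine maps of $\mathbb{C}^2$, so it embeds in $GL(3, \mathbb{C})$. By Mal'cev's theorem \cite{Malcev}, a finitely generated linear group is residually finite. That is, any finite set of non-identity elements is disjoint from some subgroup of finite index.

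\begin{lemma}
\label{contracting}
For every $\eta > 0$, there is a finite cover $X' \to X$ and a smooth map $f\colon X' \to S^4$ of degree one with $|df|_h \leq \eta$.
\end{lemma}
\begin{proof}
Choose a smooth map $\Phi\colon \mathbb{R}^4 \to S^4$ which is constant outside a compact set and has degree one. Replacing $\Phi(x)$ by $\Phi(x/R)$ with $R$ large, we may assume that $|\partial\Phi/\partial x_0| \leq \eta/2$. Write $d\Phi = \sum_{j=0}^3\Phi_j\theta^j$. The $\mathbb{R}^5$-valued functions $\Phi_j$ have compact support, and $\Phi_0 = \partial\Phi/\partial x_0$ by Lemma \ref{dilations}(a). The same lemma gives
$$|d(\Phi\circ\delta_{\varepsilon})|_h = |\delta_{\varepsilon}^*d\Phi|_h \leq \frac{\eta}{2} + \sum_{j=1}^3\varepsilon^{n_j}\sup|\Phi_j|.$$
Fix $\varepsilon$ so small that this is at most $\eta$.

Let $B \subset \mathbb{R}^4$ be a closed ball whose interior contains the support of $d(\Phi\circ\delta_{\varepsilon})$. Only finitely many $\gamma \neq 1$ satisfy $\gamma B\cap B \neq \emptyset$, so some subgroup $\Gamma' \subset \Gamma$ of finite index contains none of them. Then $B$ embeds in $X' = \mathbb{R}^4/\Gamma'$. Let $f$ be $\Phi\circ\delta_{\varepsilon}$ on $B$, extended by a constant.
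\end{proof}

\section{Yamabe Invariant}

Let $M$ be a closed connected four-manifold, and denote the scalar curvature of a metric $g$ by $s_g$. The \textit{Yamabe constant} of the conformal class $[g]$ is the infimum of the normalised total scalar curvature of the metrics $u^2g$, namely
$$Y(M, [g]) = \inf_{u > 0}\frac{\int_M(6|du|^2 + s_gu^2)\,d\mu_g}{\left(\int_Mu^4\,d\mu_g\right)^{1/2}}.$$
The \textit{Yamabe invariant} $Y(M)$ is the supremum of these constants, and it is \textit{realised} if the supremum is attained. We need three standard facts.
\begin{enumerate}
\item[(Y1)] $Y(M, [g]) \geq -\left(\int_Ms_g^2\,d\mu_g\right)^{1/2}$, by the Cauchy--Schwarz inequality.
\item[(Y2)] If $Y(M, [g])$ is positive (respectively zero), then $[g]$ contains a metric whose scalar curvature is positive (respectively zero). One takes $u$ to be a first eigenfunction of $6\Delta + s_g$.
\item[(Y3)] If $M$ has no metric of positive scalar curvature, then every scalar-flat metric on $M$ is Ricci-flat. This is due to Bourguignon, see \cite{KW}.
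\end{enumerate}

The next lemma handles blowups. Kobayashi's connected sum theorem \cite{Kobayashi} would serve equally well, but the direct argument is short.

\begin{lemma}
\label{blowup}
Let $N$ be a closed oriented four-manifold. If $\inf_g\int s_g^2\,d\mu_g$ vanishes on $N$, then it vanishes on $N\#\overline{\mathbb{CP}^2}$.
\end{lemma}
\begin{proof}
For $a > 0$, the form $\frac{i}{2}\partial\overline{\partial}(|\zeta|^2 + a\log|\zeta|^2)$ defines a K\"ahler metric $k_a$ on the blowup of $\mathbb{C}^2$ at the origin. This is the Burns metric, which is scalar-flat \cite{LeBrun88}. Away from the exceptional curve, $k_a = k_0 + aq$, where $k_0$ is Euclidean and the coefficients of $q$ are homogeneous of degree $-2$.

Given a metric $g$ on $N$, choose oriented normal coordinates $\zeta \in \mathbb{C}^2$ at a point and blow up the origin. Fix a smooth function $\rho\colon \mathbb{R} \to [0, 1]$ equal to $1$ on $(-\infty, 1]$ and $0$ on $[2, \infty)$. For small $r$, define a metric on $N\#\overline{\mathbb{CP}^2}$ by
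$$g_r = \rho(|\zeta|/r)\,k_{r^4} + (1 - \rho(|\zeta|/r))\,g.$$
It is scalar-flat where $|\zeta| \leq r$, and it equals $g$ outside $|\zeta| \leq 2r$. On the annulus between, the derivatives of order $\ell \leq 2$ of $g - k_0$ and of $r^4q$ are $O(r^{2-\ell})$, and hence so are those of $g_r - k_0$. So the annulus has volume $O(r^4)$ and scalar curvature bounded independently of $r$. Therefore $\int s_{g_r}^2\,d\mu_{g_r} \leq \int s_g^2\,d\mu_g + O(r^4)$.
\end{proof}

\section{Inoue Surfaces, Kodaira Surfaces, and their blowups}

Let $M$ be obtained from an Inoue surface $X$ by $k \geq 0$ blowups, and let $\pi\colon M \to X$ be the blowdown map. As an oriented manifold, $M = X\# k\overline{\mathbb{CP}^2}$. We start with the lower bound.

\begin{proposition}
\label{nonnegative}
$Y(M) \geq 0$.
\end{proposition}
\begin{proof}
The function $s_h$ is bounded on $\mathbb{R}^4$ because it descends to $X$. So $s_{h_{\varepsilon}} = s_h\circ\delta_{\varepsilon}$ is bounded independently of $\varepsilon$, whereas $\operatorname{Vol}(X, h_{\varepsilon}) = \varepsilon^{n_1+n_2+n_3}\operatorname{Vol}(X, h)$. Hence $\int_Xs_{h_{\varepsilon}}^2\,d\mu_{h_{\varepsilon}} \to 0$ as $\varepsilon \to 0$. Now apply Lemma \ref{blowup} $k$ times, and then (Y1).
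\end{proof}

For the upper bound, we recall two formulae, see \cite[Appendix D]{LM} and \cite{GuL}. Let $N$ be a closed oriented Riemannian four-manifold with signature $\sigma(N)$. Fix a spin$^c$ structure with spinor bundles $V_{\pm}$, and a unitary connection $A$ on its determinant line bundle $L$. Let $E$ be a Hermitian vector bundle with $c_1(E) = 0$, equipped with a unitary connection, and let $D\colon C^{\infty}(V_+\otimes E) \to C^{\infty}(V_-\otimes E)$ be the twisted Dirac operator.
\begin{enumerate}
\item The Atiyah--Singer index theorem gives
\begin{equation}
\label{index}
\operatorname{ind}D = \operatorname{rank}(E)\,\frac{c_1(L)^2 - \sigma(N)}{8} - c_2(E)[N].
\end{equation}
\item Anti-self-dual two-forms act trivially on $V_+$, so the Weitzenb\"ock formula reads
\begin{equation}
\label{weitzenbock}
D^*D = \nabla^*\nabla + \tfrac{1}{4}s + \tfrac{1}{2}F_A^+ + F_E^+.
\end{equation}
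Here $F_A^+$ and $F_E^+$ are the self-dual parts of the curvatures, acting by Clifford multiplication.
\end{enumerate}

\begin{theorem}
\label{nopsc}
No metric on $M$ has positive scalar curvature.
\end{theorem}
\begin{proof}
Suppose that $g$ is a metric on $M$ with $s_g \geq s_0 > 0$. Give $M$ the spin$^c$ structure determined by its complex structure, so that $L = K_M^{-1}$; this does not require $g$ to be Hermitian. By the Hodge theorem, $L$ has a unitary connection $A$ whose curvature is $g$-harmonic. We claim that
\begin{equation}
\label{key}
F_A^+ = 0 \qquad\text{and}\qquad c_1(L)^2 = \sigma(M).
\end{equation}
Since $b_1(X) = 1$ and $b_2(X) = 0$, we have $b^+(M) = 0$, $\sigma(M) = -k$, and $\chi(M) = k$. The form $F_A^+$ is self-dual and harmonic, so it vanishes. Moreover, $c_1(L)^2 = 2\chi(M) + 3\sigma(M) = -k$. This proves (\ref{key}).

Fix a rank two Hermitian bundle $E_0 \to S^4$ with $c_2(E_0)[S^4] = -1$ (one of the two half-spinor bundles), and a unitary connection on it. Given $\eta > 0$, take $f\colon X' \to S^4$ as in Lemma \ref{contracting}. Let $M' \to M$ be the pullback of the cover $X' \to X$ by $\pi$, and let $\pi'\colon M' \to X'$ be the induced blowdown map. Then $\phi = f\circ\pi'$ has degree one, and
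$$|d\phi|_g \leq \eta\,\sup_M|d\pi|,$$
where $|d\pi|$ is measured using $g$ and $h$. Set $E = \phi^*E_0$, with the pulled-back connection. As $F_E = \phi^*F_{E_0}$, Clifford multiplication by $F_E^+$ has norm at most $C\eta^2$, where $C$ does not depend on $\eta$ or on the cover.

Pull back $g$, $A$, and the spin$^c$ structure to $M'$. Both conditions in (\ref{key}) persist: the first is local, and both sides of the second are multiplied by the degree of the cover. So (\ref{index}) gives $\operatorname{ind}D = \deg\phi = 1$ on $M'$, and there is a section $\psi \not\equiv 0$ of $V_+\otimes E$ with $D\psi = 0$. By (\ref{weitzenbock}),
$$0 = \int_{M'}|D\psi|^2\,d\mu_g \geq \left(\frac{s_0}{4} - C\eta^2\right)\int_{M'}|\psi|^2\,d\mu_g.$$
This is impossible when $\eta$ is small.
\end{proof}

\begin{remark}
The minimal hypersurface method applies more widely: in \cite{AL}, it excludes positive scalar curvature on $X\# P$ for every closed oriented four-manifold $P$. The shortcut above depends on (\ref{key}), which blowups satisfy.
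\end{remark}

We can now prove the theorem stated in the introduction.

\begin{theorem}
\label{main}
$Y(M) = 0$, and no conformal class realises this value.
\end{theorem}
\begin{proof}
Theorem \ref{nopsc} and (Y2) give $Y(M) \leq 0$, so $Y(M) = 0$ by Proposition \ref{nonnegative}.

If this value were realised, then $M$ would carry a Ricci-flat metric by (Y2) and (Y3). As $b_1(M) > 0$, Bochner's theorem provides a non-zero parallel one-form. The metric is then locally the product of an interval and a Ricci-flat three-manifold, so it is flat. By Bieberbach's theorem, $\pi_1(M) \cong \Gamma$ has an abelian subgroup of finite index. Hence, for some $\ell \geq 1$, the element $\gamma_0^{\ell}$ commutes with each $\gamma_j^{\ell}$. Comparing their actions on $w$ gives $\alpha^{\ell}\ell a_j = \ell a_j$ for $j = 1, 2, 3$. This is absurd, since $\alpha > 1$ and some $a_j$ is non-zero.
\end{proof}

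This completes the proof of the main theorem. As a supplement, we show that the method also yields the companion result for Kodaira surfaces \cite{LeBrun99}, \cite{Albanese}, even though $b^+$ need not vanish there. Recall from \cite{BHPV} that every Kodaira surface is finitely covered by a primary one. The primary ones are the non-K\"ahler compact surfaces with trivial canonical bundle, so their finite covers are again primary. They have $b_1 = 3$ and $b^+ = b^- = 2$, while secondary ones have $b_1 = 1$.

\begin{theorem}
If $M$ is obtained from a Kodaira surface $X$ by $k \geq 0$ blowups, then $Y(M) = 0$, and no conformal class realises this value.
\end{theorem}
\begin{proof}
By \cite{Wall}, we have $X = \mathbb{C}^2/\Gamma$, where the elements of $\Gamma$ have the form
$$(w, z) \mapsto (\lambda w + a,\ z + \lambda\overline{a}w + b), \qquad |\lambda| = 1.$$
Write $w = x_1 + ix_2$ and $z = x_0 + \frac{1}{2}|w|^2 + ix_3$, and set $\theta^1 + i\theta^2 = dw$ and $\theta^0 + i\theta^3 = dz - \overline{w}\,dw$. Such a map multiplies the first of these forms by $\lambda$ and preserves the second. As $\theta^0 = dx_0$ and $\theta^3 = dx_3 - x_1dx_2 + x_2dx_1$, Lemma \ref{dilations} holds with $(n_1, n_2, n_3) = (1, 1, 2)$. Lemma \ref{contracting} and Proposition \ref{nonnegative} follow as before.

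Suppose that $g$ is a metric of positive scalar curvature on $M$. Passing to a finite cover, we may assume that $X$ is primary. Let $\hat{M} \to M$ be a connected double cover with deck transformation $\tau$. It is a blownup primary Kodaira surface, so $b^+(\hat{M}) = b^+(M) = 2$, and hence every self-dual harmonic two-form on $\hat{M}$ is $\tau$-invariant. Label its exceptional classes $e_1, \dots, e_k, \tau^*e_1, \dots, \tau^*e_k$. As the minimal model of $\hat{M}$ is spin, the class $c = \sum_j(e_j - \tau^*e_j)$ reduces to $w_2(\hat{M})$. So there is a spin$^c$ structure with $c_1(L) = c$, and $c^2 = -2k = \sigma(\hat{M})$. Since $\tau^*c = -c$, the self-dual part of the harmonic representative of $c$ is both invariant and anti-invariant, so it vanishes. Thus (\ref{key}) holds on $\hat{M}$, and the rest of the proof of Theorem \ref{nopsc} gives a contradiction. Therefore $Y(M) = 0$.

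If this value were realised, then $M$ would be flat, as in the proof of Theorem \ref{main}. It would then be finitely covered by a torus, which has $b_1 = 4$. But every finite cover of $M$ has $b_1 \leq 3$.
\end{proof}

\end{document}
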